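\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\setlist[enumerate]{label=\textnormal{(\Alph*)},noitemsep}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\ZZ}{Z}
\DeclareMathOperator{\lat}{L}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diag}{diag}
\newcommand{\N}{\mathbb{N}}
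\newcommand{\G}{\mathcal{G}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Optimal decompositions for unit groups of continuous rings]{Optimal decompositions and involution width for unit groups of continuous rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a non-discrete irreducible, continuous ring. Bernard and Schneider wrote every unit of $R$ as a product of seven locally special elements. We lower this number to two, which is optimal, and show that for a non-central unit each factor can be taken from a single finite-dimensional special linear group. We deduce that the simple group $\PGL(R)$ is the square of a conjugacy class. The involution width of $\GL(R)$, previously bounded by $16$, turns out to be $3$ if the center of $R$ has $2$, $3$ or $5$ elements, and $4$ otherwise. Finally, we lower the Steinhaus exponent of $\GL(R)$ from $194$ to $6$ and show that, for separable $R$, it cannot be less than $4$.
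\end{abstract}

\subjclass[2020]{16E50, 06C20, 20E45, 22A05}
\keywords{Continuous ring, Gauss decomposition, Thompson's conjecture, involution width, Steinhaus property}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with short factorizations in the group $\GL(R)$ of units of a non-discrete irreducible, continuous ring $R$. These rings coordinatize the continuous geometries of von Neumann~\cite{vN}. They resemble matrix rings, except that their normalized rank function $\rk$ takes every value in $[0,1]$. The center $K=\ZZ(R)$ is a field, and $(a,b)\mapsto\rk(a-b)$ is a complete metric, which defines the \emph{rank topology}. Examples are the ring of operators affiliated with a $\mathrm{II}_1$ factor and, for any field $K$, the rank completion $\M_\infty(K)$ of the union of the rings $\M_{2^n}(K)$.

Following Bernard and Schneider~\cite[Definitions~9.1 and~10.1]{BS}, we call an element of $R$ \emph{simply special} if it lies in $\varphi(\SL_n(K))$ for some $n$ and some unital $K$-algebra embedding $\varphi\colon\M_n(K)\to R$. It is \emph{locally special} if it equals $\prod_{n\in\N}(a_n+1-e_n)$, where the $e_n$ are pairwise orthogonal idempotents and $a_n$ is simply special in $e_nRe_n$. Simply special elements are locally special. The main theorem of~\cite{BS} expresses every unit as a product of one simply special and six locally special elements. From it, the authors derive that every unit is a product of $16$ involutions and of $7$ commutators, and that $\GL(R)$ is $194$-Steinhaus. Schneider~\cite{Sch} went on to prove that $\PGL(R)=\GL(R)/K^\times$ is simple and has bounded normal generation. We are not aware of any published improvement of the bounds just quoted.

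Our first result gives the decomposition theorem its optimal form. Away from the center, it also dispenses with infinite products.

\begin{thm}[Theorem~\ref{thm:decomposition}]\label{thm:A}
Let $R$ be a non-discrete irreducible, continuous ring.
\begin{enumerate}
\item Every non-central element of $\GL(R)$ is a product of two simply special elements. A central element is such a product if and only if it is a root of unity. Every element is a product of three simply special elements.
\item Every element of $\GL(R)$ is a product of two locally special elements, and some element of $\GL(R)$ is not locally special.
\end{enumerate}
\end{thm}

Modulo the center, all factors can be drawn from one conjugacy class. This is the analogue for $\PGL(R)$ of Thompson's conjecture on finite simple groups (see~\cite{EG}).

\begin{thm}[Theorem~\ref{thm:thompson}]\label{thm:B}
Let $R$ be a non-discrete irreducible, continuous ring with center $K$. There is a conjugacy class $C$ of simply special elements with $\GL(R)=K^\times C^2$. In particular, $\PGL(R)$ is the square of a conjugacy class. Such a class $C$ with $\GL(R)=C^2$ exists if and only if $K$ is finite.
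\end{thm}

The same arguments show that every unit is a commutator (Corollary~\ref{cor:commutator}). Next, call $g$ an \emph{involution} if $g^2=1$, and let the \emph{involution width} of a group be the least $k$ such that each of its elements is a product of $k$ involutions. We compute this number in all cases.

\begin{thm}[Theorem~\ref{thm:involutions}]\label{thm:C}
Let $R$ be a non-discrete irreducible, continuous ring. The involution width of $\GL(R)$ is $3$ if $|\ZZ(R)|\in\{2,3,5\}$, and it is $4$ otherwise.
\end{thm}

For matrices of determinant $\pm1$, the bound $4$ is due to Gustafson, Halmos and Radjavi~\cite{GHR}, and the same three fields are exceptional in Ballantine's work~\cite{Bal}. Wang, Wang and Zhang~\cite{WWZ} recently proved that every unitary in a type $\mathrm{II}_1$ von Neumann algebra is a unitary commutator and a product of four symmetries.

The three theorems rest on a factorization $g=LU$ into block unitriangular matrices with finitely many blocks of equal size (Theorem~\ref{thm:gauss}). Its model is Sourour's theorem for matrices over fields~\cite{Sou}, and the passage from there to products of conjugacy classes follows~\cite{Sou,EG}. Sourour's elimination procedure can be carried out in $R$, but it leaves a last pivot, which for matrices is controlled by the determinant. The main step of this paper removes that pivot. It uses block companion matrices, as in the work of Vaserstein and Wheland~\cite{VW}, and takes the bound of $16$ involutions from~\cite{BS} as its input. The use of pairwise coprime polynomials, and of a separate limit construction for central elements, parallels the treatment of additive commutators by Thom and Wang~\cite{TW}.

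A subset $W$ of a group is \emph{countably syndetic} if countably many left translates of $W$ cover the group. A topological group is \emph{$n$-Steinhaus}~\cite{RS} if $W^n$ is an identity neighborhood for every symmetric, countably syndetic subset $W$.

\begin{thm}[Theorem~\ref{thm:steinhaus} and Proposition~\ref{prop:lower}]\label{thm:D}
Let $R$ be an irreducible, continuous ring. With the rank topology, $\GL(R)$ is $6$-Steinhaus. If $R$ is separable and non-discrete, then $\GL(R)$ is not $n$-Steinhaus for any $n\le3$.
\end{thm}

Here our result falls short of being exact. We do not know whether $\GL(R)$ is $4$-Steinhaus.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and collects standard facts. Section~\ref{sec:cyclic} studies cyclic elements, which are used in Section~\ref{sec:gauss} to obtain the unitriangular factorization. Central elements are treated in Section~\ref{sec:central}. We prove Theorems~\ref{thm:A} and~\ref{thm:B} in Section~\ref{sec:special}, Theorem~\ref{thm:C} in Section~\ref{sec:involutions}, and Theorem~\ref{thm:D} in Section~\ref{sec:steinhaus}.

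\section{Continuous rings and block matrices}\label{sec:prelim}

Unless stated otherwise, $R$ denotes a non-discrete irreducible, continuous ring and $K$ its center. We let $R$ act on itself by left multiplication, so that $R=\End(R_R)$, and write $\ker a$ for the right annihilator of $a$. Principal right ideals will be called \emph{subspaces}. They form the lattice $\lat(R)$, with dimension function $\dim(aR)=\rk(a)$.

\begin{remark}\label{rem:basic}
The following facts go back to von Neumann~\cite{vN}; see also~\cite[Sections~2--4]{BS}.
\begin{enumerate}
\item $\lat(R)$ is a complemented, modular lattice under $+$ and $\cap$. Dimension is strictly monotone, and $\dim(I+J)+\dim(I\cap J)=\dim I+\dim J$. A subspace $I$ contains subspaces of every dimension in $[0,\dim I]$.
\item For $a\in R$ and $I\in\lat(R)$, both $aI$ and $\{x\in R\mid ax\in I\}$ are subspaces, and $\dim I=\dim aI+\dim(I\cap\ker a)$. An element is invertible if and only if it has rank $1$. In particular, $\GL(R)$ is closed in the complete topological ring $R$.
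\item The metric $d(I,J)=\dim(I+J)-\dim(I\cap J)$ on $\lat(R)$ is complete. Dimension, addition and the maps $I\mapsto aI$ are continuous.
\item\label{it:complement} Two subspaces of equal dimension are isomorphic as modules, and they have a common complement in every subspace containing both. Hence, if $A,B\subseteq W$ are subspaces with $\dim B\le\dim A$, then $A$ has a complement in $W$ that meets $B$ trivially.
\item If $I=eR$ for an idempotent $e\ne0$, then $\End(I)=eRe$ is a non-discrete irreducible, continuous ring with center $Ke\cong K$ and rank function $\rk/\rk(e)$. Its subspaces correspond to the subspaces of $R$ contained in $I$.
\end{enumerate}
\end{remark}

For an idempotent $e$, let $\Gamma_R(e)=\GL(eRe)+1-e$. This is a subgroup of $\GL(R)$ isomorphic to $\GL(eRe)$.

\begin{remark}\label{rem:cited}
We quote four further results.
\begin{enumerate}
\item\label{it:center} An element of $R$ that maps every subspace into itself is central (Halperin~\cite{Hal}; see~\cite[Proposition~7.4]{BS}).
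\item\label{it:support} If $g\in\GL(R)$ and $2\rk(g-1)\le t\le1$, then $g\in\Gamma_R(e)$ for some idempotent $e$ of rank $t$ \cite[Lemmas~4.7, 5.2 and~5.4]{BS}.
\item\label{it:product} For pairwise orthogonal idempotents $(e_i)$, the formation of infinite products is a group embedding $\prod_i\Gamma_R(e_i)\to\GL(R)$ \cite[Lemma~5.7]{BS}.
\item\label{it:sixteen} Every element of $\GL(R)$ is a product of $16$ involutions \cite[Corollary~1.2]{BS}.
\end{enumerate}
\end{remark}

A \emph{decomposition} is an ordered tuple of non-zero subspaces with $R=P_1\oplus\dots\oplus P_n$. It turns the elements of $R$ into block matrices. We call it \emph{even} if every $P_i$ has dimension $1/n$. In that case a choice of isomorphisms $P_1\to P_i$ identifies $R$ with $\M_n(S)$, where $S=\End(P_1)$. In particular, unital $K$-algebra embeddings $\varphi\colon\M_n(K)\to R$ exist for every $n$, and they satisfy $\rk(\varphi(A))=\rank(A)/n$. For $A\in\GL_n(K)$, let $\Cl_R(A)$ be the set of images of $A$ under all such embeddings.

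\begin{lem}\label{lem:class}
For every $A\in\GL_n(K)$, the set $\Cl_R(A)$ is a conjugacy class of $\GL(R)$.
\end{lem}

\begin{proof}
The set is invariant under conjugation. Let $(s_{ij})$ and $(t_{ij})$ be the images of the matrix units under two embeddings. The idempotents $s_{11}$ and $t_{11}$ have equal rank, so $us_{11}u^{-1}=t_{11}$ for some unit $u$ \cite[Lemma~6.2]{BS}. Then $v=\sum_it_{i1}us_{1i}$ has inverse $\sum_is_{i1}u^{-1}t_{1i}$ and satisfies $vs_{jk}=t_{jk}v$ for all $j,k$.
\end{proof}

\begin{lem}\label{lem:sylvester}
Let $x\in R$ be upper or lower triangular with respect to some decomposition. If its diagonal entries $x_1,\dots,x_n$ are annihilated by pairwise coprime polynomials over $K$, then $x$ is conjugate to $\diag(x_1,\dots,x_n)$.
\end{lem}

\begin{proof}
By induction and symmetry, it suffices to treat $x=\smat a0cb$. Conjugation by $\smat10y1$ replaces $c$ with $c-(by-ya)$. Consider the commuting operators $\ell(y)=by$ and $r(y)=ya$ on $\Hom(P_1,P_2)$. There is a polynomial $f$ with $f(a)=0$ and $f(b)=1$. Thus $f(\ell)-f(r)$ is the identity. As it is divisible by $\ell-r$, we can solve $by-ya=c$.
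\end{proof}

\begin{lem}\label{lem:matrices}
For every $n$ there are $m$ and $B_1,\dots,B_n\in\GL_m(K)$ such that the characteristic polynomials of $B_1,B_1^{-1},\dots,B_n,B_n^{-1}$ are pairwise coprime. If $K$ is finite, one can arrange that all eigenvalues of $B_i$ have degree $i+2$ over $K$.
\end{lem}

\begin{proof}
If $K$ is infinite, take $m=1$ and suitable scalars. If $|K|=q<\infty$, let $\theta_i$ generate the multiplicative group of the field with $q^{i+2}$ elements. It is not Galois conjugate to its inverse, because $0<q^k+1<q^{i+2}-1$ for $0\le k<i+2$. Let $m=(n+2)!$ and let $B_i$ be a direct sum of companion matrices of the minimal polynomial of $\theta_i$.
\end{proof}

We will also use that, for every unit $x$ of a ring,
\begin{equation}\label{eq:two}
\mat x00{x^{-1}}=\mat0x{x^{-1}}0\mat0110
\end{equation}
is a product of two involutions.

\section{Cyclic elements}\label{sec:cyclic}

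We call $g\in\GL(R)$ \emph{$r$-cyclic} if $R=I\oplus gI\oplus\dots\oplus g^{r-1}I$ for some subspace $I$. In this section we show that every unit is the direct sum of a $2$-cyclic element and a scalar, and that cyclic elements admit many triangular factorizations.

\begin{lem}\label{lem:augment}
Let $g\in\GL(R)$, let $I$ be a subspace with $I\cap gI=0$, and put $J=I\oplus gI$. Let $Q\subseteq J$ be a subspace with $J\cap gQ=0$ whose dimension $t$ satisfies $2t\le1-\dim J$. Then there is a subspace $P$ of dimension $t$ such that the sum $J+P+gP$ is direct.
\end{lem}

\begin{proof}
Choose $P_0$ of dimension $t$ with $P_0\cap(J\oplus gQ)=0$. Put $W=P_0\oplus Q$ and $B=W\cap g^{-1}(J\oplus P_0)$. Then $B\cap Q=0$, so $\dim B\le t$. By Remark~\ref{rem:basic}\ref{it:complement}, $Q$ has a complement $P$ in $W$ with $P\cap B=0$. Now $J+P=J\oplus P_0$, so that $J\cap P=0$ by comparison of dimensions. Moreover, $gP\cap(J+P)=g(P\cap B)=0$.
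\end{proof}

\begin{prop}\label{prop:structure}
For every $g\in\GL(R)$ there are subspaces $I,E$ and $\lambda\in K^\times$ such that
\[
R=I\oplus gI\oplus E,\qquad g(I\oplus gI)=I\oplus gI,\qquad(g-\lambda)E=0 .
\]
\end{prop}

\begin{proof}
The set $\mathcal P=\{I\in\lat(R)\mid\dim(I+gI)=2\dim I\}$ consists of the subspaces with $I\cap gI=0$. It is non-empty and closed, hence a complete metric space, and $\dim$ is bounded and continuous on it. By Ekeland's variational principle~\cite{Eke}, there is $I\in\mathcal P$ such that
\begin{equation}\label{eq:ekeland}
\forall I'\in\mathcal P\setminus\{I\}\colon\qquad\dim I'<\dim I+\tfrac13d(I,I').
\end{equation}
In particular, $I$ is maximal in $\mathcal P$ under inclusion. Put $J=I\oplus gI$. If $J=R$, we take $E=0$ and $\lambda=1$. Assume that $J\ne R$.

First, $gJ=J$. Otherwise $gJ\not\subseteq J$, and a complement of $J\cap g^{-1}J$ in $J$ contains a non-zero subspace $Q$ satisfying the hypotheses of Lemma~\ref{lem:augment}. The lemma yields $I\subsetneq I\oplus P\in\mathcal P$, contrary to maximality.

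Second, let $F$ be a complement of $J$, and let $h\in\GL(\End(F))$ be the diagonal entry at $F$ of the triangular matrix $g$. Suppose that $h$ is not central. By Remark~\ref{rem:cited}\ref{it:center}, there is a subspace $P_0\subseteq F$ with $hP_0\not\subseteq P_0$. A complement $P$ of $P_0\cap h^{-1}P_0$ in $P_0$ is non-zero and satisfies $P\cap hP=0$. Then $J+P+gP$ is direct, again contradicting maximality. Hence $h=\lambda\in K^\times$, and $a=g-\lambda$ satisfies $aR\subseteq J$. Since $I+aI=J$ has dimension $2\dim I$, we see that $J=I\oplus aI$ and that $a$ is injective on $I$.

It remains to show that $J+\ker a=R$, for then we may choose $E\subseteq\ker a$ complementary to $J$. Suppose not, and let $D=\{x\in R\mid ax\in I\}$. From $aR\subseteq I+aI$ we get $R=D+I$, so $D\not\subseteq J+\ker a$. Choose a subspace $V\subseteq D$ with $V\cap(J+\ker a)=0$ whose dimension $t$ satisfies $0<2t\le1-\dim J$. Then $Q=aV\subseteq I$ has dimension $t$. Write $I=I_0\oplus Q$ and put $I_*=I_0\oplus V$. The subspace
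\[
J_*=I_*+gI_*=I_*+aI_*=I\oplus aI_0\oplus V
\]
has dimension $2\dim I=2\dim I_*$, so $I_*\in\mathcal P$. Furthermore, $Q\subseteq J_*$ and $J_*\cap aQ=0$. As $a$ is injective on $Q$, it follows that $J_*\cap gQ=0$. Lemma~\ref{lem:augment} now provides $I'=I_*\oplus P\in\mathcal P$ with $\dim I'=\dim I+t$. But $d(I,I')\le d(I,I_*)+d(I_*,I')=3t$, which contradicts~\eqref{eq:ekeland}.
\end{proof}

The element $\delta$ in the next lemma takes over the role of the determinant.

\begin{lem}\label{lem:companion}
Let $r\ge2$, let $g\in\GL(R)$ be $r$-cyclic with respect to $I$, and let $S=\End(I)$. There is $\delta\in\GL(S)$ with the following property. For every factorization $\delta=p_1\cdots p_r$ in $\GL(S)$, there is an identification $R=\M_r(S)$ under which
\[
g=\begin{pmatrix}p_1&&&\\1&p_2&&\\&\ddots&\ddots&\\&&1&p_r\end{pmatrix}
\begin{pmatrix}1&&&u_1\\&\ddots&&\vdots\\&&1&u_{r-1}\\&&&1\end{pmatrix}
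\]
for some $u_1,\dots,u_{r-1}\in S$.
\end{lem}

\begin{proof}
Let $\iota_1\colon I\to R$ be the inclusion, let $H=gI\oplus\dots\oplus g^{r-1}I$, and let $\pi\colon R\to I$ be the projection along $H$. Since $R=gR=H\oplus g^rI$, the element $\delta=(-1)^{r-1}\pi g^r\iota_1$ of $S$ is invertible.

Given $\delta=p_1\cdots p_r$, define $\iota_{k+1}=g\iota_k-\iota_kp_k$ for $1\le k<r$. Then
\[
\iota_k\in g^{k-1}\iota_1+\sum\nolimits_{j<k-1}g^j\iota_1S .
\]
Therefore $(\iota_1,\dots,\iota_r)\colon I^r\to R$ and $(g\iota_1,\dots,g\iota_{r-1})\colon I^{r-1}\to H$ are isomorphisms, and $\pi g\iota_r=\pi g^r\iota_1$. For $k<r$ we have $\pi\iota_{k+1}=-\pi\iota_kp_k$, whence $\pi\iota_r=(-1)^{r-1}p_1\cdots p_{r-1}$. Consequently, $\pi(g\iota_r-\iota_rp_r)=0$, and so $g\iota_r=\iota_rp_r+\sum_{k<r}g\iota_ku_k$ for some $u_k\in S$. Together with $g\iota_k=\iota_kp_k+\iota_{k+1}$ for $k<r$, this is the asserted identity in the coordinates $(\iota_1,\dots,\iota_r)$.
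\end{proof}

\section{Gauss decomposition with trivial pivots}\label{sec:gauss}

The aim of this section is Theorem~\ref{thm:gauss}, on which all our upper bounds depend.

\begin{definition}
A unit $g$ has \emph{pivots} $(p_1,\dots,p_n)$ with respect to a decomposition $(P_1,\dots,P_n)$ if $p_i\in\GL(\End(P_i))$ and $g=L\diag(p_1,\dots,p_n)U$, with $L$ lower and $U$ upper unitriangular. We let $\G_n(R)$ be the set of units having pivots $(1,\dots,1)$ with respect to some even decomposition into $n$ subspaces.
\end{definition}

\begin{remark}\label{rem:refine}
\begin{enumerate}
\item\label{it:refine} Suppose that $g$ has pivots $(p_i)_i$ with respect to $(P_i)_i$, and that each $p_i$ has pivots $(p_{ij})_j$ with respect to a decomposition $(P_{ij})_j$ of $P_i$. Then $g$ has pivots $(p_{ij})_{i,j}$ with respect to $(P_{ij})_{i,j}$, ordered lexicographically. Indeed, the unitriangular factors of the $p_i$ can be absorbed into $L$ and $U$. In particular, $\G_n(R)\subseteq\G_{mn}(R)$.
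\item\label{it:sum} If $R=I_1\oplus I_2$ and $g_i\in\G_n(\End(I_i))$ for $i=1,2$, then $g_1\oplus g_2\in\G_n(R)$. To see this, add the two decompositions term by term.
\end{enumerate}
\end{remark}

\begin{lem}\label{lem:64}
Every element of $\GL(R)$ is a product of $64$ elements of $\G_2(R)$.
\end{lem}

\begin{proof}
If $x^2=0$, there is a subspace $P$ of dimension $\frac12$ with $xR\subseteq P\subseteq\ker x$, and thus $1+x\in\G_2(R)$. By Remark~\ref{rem:cited}\ref{it:sixteen}, it suffices to write each involution $\tau\ne1$ as a product of at most four such elements. In characteristic $2$, we have $(\tau-1)^2=0$. Otherwise $\tau=1-2e$ for an idempotent $e\ne0$. We write $eRe$ as a ring of $2\times2$ matrices and use that $\left(\smat1201\smat10{-1}1\right)^2=-1$.
\end{proof}

\begin{lem}\label{lem:128}
Every element of $\GL(R)$ is a product of two elements of $\G_{128}(R)$.
\end{lem}

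\begin{proof}
By Lemmas~\ref{lem:companion} and~\ref{lem:64}, a $64$-cyclic element has pivots in $\G_2(S)$ with respect to an even decomposition into $64$ subspaces. So it belongs to $\G_{128}(R)$ by Remark~\ref{rem:refine}\ref{it:refine}.

Now let $g\in\GL(R)$. For any $n\ge2$, choose $P$ of dimension $1/n$ and a common complement $F$ of $P$ and $gP$. The upper left entry of $g$ with respect to $(P,F)$ is injective, hence invertible, so $g$ has pivots with respect to $(P,F)$. By induction on $n$, $g$ has pivots with respect to some even decomposition $(P_1,\dots,P_n)$. Taking $n=64$, we obtain $R=\M_{64}(S)$ and $g=LT$, where $L$ is lower unitriangular and $T$ is upper triangular with invertible diagonal entries.

Let $L_0$ have entries $1$ on the diagonal and the subdiagonal, and $0$ elsewhere. The matrix $a=L_0T$ vanishes below the subdiagonal, and its subdiagonal entries are invertible. Hence $P_1+aP_1+\dots+a^{k-1}P_1=P_1+\dots+P_k$ for all $k\le64$, which shows that $a$ is $64$-cyclic. Since $LL_0^{-1}\in\G_{64}(R)\subseteq\G_{128}(R)$, the factorization $g=(LL_0^{-1})a$ is as required.
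\end{proof}

\begin{prop}\label{prop:256}
Every $2$-cyclic element of $\GL(R)$ belongs to $\G_{256}(R)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:companion} with $r=2$, factor $\delta$ by Lemma~\ref{lem:128} in the ring $S$, and use Remark~\ref{rem:refine}\ref{it:refine}.
\end{proof}

The following lemma adapts the elimination procedure of~\cite{Sou}.

\begin{lem}\label{lem:sourour}
Let $n\ge2$ and $g\in\GL(R)$. Suppose that $P\cap gP=0$ for some subspace $P$ of dimension $1/n$. Then $g$ has pivots $(1,\dots,1,h)$, with $h$ being $2$-cyclic, with respect to a decomposition into $n-2$ subspaces of dimension $1/n$ and one of dimension $2/n$.
\end{lem}

\begin{proof}
We argue by induction on $n$. For $n=2$, take $h=g$. Let $n\ge3$. Choose a subspace $W\supseteq gP$ of dimension $2/n$ with $W\cap P=0$, and put $X=g^{-1}W$. Then $X$ contains $P$ and has dimension $2/n$, so $\dim(W\cap X)\le1/n$. By Remark~\ref{rem:basic}\ref{it:complement}, $gP$ has a complement $Y$ in $W$ with $Y\cap X=0$. Note that $\dim Y=1/n$.

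We have $X=P\oplus g^{-1}Y$, so the sum $P+g^{-1}Y+Y$ is direct. The sum $P+(g-1)P+Y=P\oplus W$ is direct as well, because it has dimension $3/n$. Choose a complement $F$ of $P$ containing $(g-1)P+Y$. With respect to $(P,F)$, the upper left entry of $g$ equals $1$, so
\[
g=\mat10l1\mat100s\mat1u01
\]
for some $s\in\GL(\End(F))$. Inverting this product shows that $s^{-1}$ is the lower right entry of $g^{-1}$. Thus $s^{-1}Y\subseteq P+g^{-1}Y$, and therefore $Y\cap sY=0$. In the ring $\End(F)$, the subspace $Y$ has dimension $1/(n-1)$. We conclude by applying the induction hypothesis to $s$ and using Remark~\ref{rem:refine}\ref{it:refine}.
\end{proof}

\begin{thm}\label{thm:gauss}
Let $R$ be a non-discrete irreducible, continuous ring, let $g\in\GL(R)$, and let $n\ge4$. If $\rk(g-\lambda)\ge2/n$ for all $\lambda\in K\setminus\{1\}$, then $g\in\G_{128n}(R)$.
\end{thm}

\begin{proof}
Assume first that $\rk(g-1)\ge2/n$, too. Take $I,E,\lambda$ from Proposition~\ref{prop:structure}. Then $2/n\le\rk(g-\lambda)\le1-\dim E=2\dim I$. So $I$ contains a subspace $P$ of dimension $1/n$, and Lemma~\ref{lem:sourour} applies. By Proposition~\ref{prop:256}, the last pivot $h$ has trivial pivots with respect to $256$ subspaces, each of dimension $1/(128n)$ in $R$. Splitting each of the other $n-2$ subspaces into $128$ equal parts, we obtain $g\in\G_{128n}(R)$.

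Now assume that $\varepsilon=\rk(g-1)<2/n$. We may suppose that $g\ne1$. Since $2\varepsilon\le n\varepsilon/2<1$, Remark~\ref{rem:cited}\ref{it:support} gives an idempotent $e$ of rank $n\varepsilon/2$ with $g\in\Gamma_R(e)$. In the ring $eRe$, the element $ge-e$ has rank $2/n$. Hence $ge-\lambda e$ has rank at least $1-2/n\ge2/n$ for every $\lambda\ne1$. By the first case, $ge\in\G_{128n}(eRe)$, and Remark~\ref{rem:refine}\ref{it:sum} completes the proof.
\end{proof}

The number of blocks is optimal up to a constant factor. Indeed, if $g\in\G_N(R)$ and $\lambda\ne1$, then the upper left entry of $g-\lambda$ is invertible, so $\rk(g-\lambda)\ge1/N$.

\begin{cor}\label{cor:gauss}
Every non-central unit lies in $\G_N(R)$ for some $N$. Moreover,
\[
\GL(R)=K^\times\G_{512}(R).
\]
\end{cor}

\begin{proof}
Let $g\in\GL(R)$. For distinct $\lambda,\mu\in K$ we have $\rk(g-\lambda)+\rk(g-\mu)\ge1$. So at most one $\lambda\in K$ satisfies $\rk(g-\lambda)<\frac12$, and this $\lambda$ is non-zero. If $g\notin K$, it follows that $\inf_{\mu\in K}\rk(g-\mu)>0$, and Theorem~\ref{thm:gauss} applies for large $n$. In any case, the theorem applies with $n=4$ to $\lambda^{-1}g$ if the exceptional $\lambda$ exists, and to $g$ if it does not.
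\end{proof}

\section{Central elements}\label{sec:central}

Scalars other than $1$ are not covered by Theorem~\ref{thm:gauss}. We handle them by explicit constructions.

\begin{lem}\label{lem:weyl}
For every $q\in K^\times$ there are $x,y\in\GL(R)$ such that $xy=qyx$ and $f(y)$ is invertible for every non-zero $f\in K[X]$.
\end{lem}

\begin{proof}
Put $S_0=R$ and choose identifications $S_k=\M_2(S_{k+1})$ for $k\ge0$. Each $S_k$ carries its own normalized rank. Let $q_0=q$ and $q_{k+1}=q_k^{-2}$, and define
\[
\Phi_k\colon\GL(S_{k+1})\times\GL(S_{k+1})\to\GL(S_k)\times\GL(S_k),\quad(u,v)\mapsto\left(\mat v00{q_kv},\mat0u10\right).
\]
If $(x,y)=\Phi_k(u,v)$, then $xy-q_kyx=\smat0{vu-q_k^2uv}00$, and so
\begin{equation}\label{eq:defect}
\rk(xy-q_kyx)=\tfrac12\rk(uv-q_{k+1}vu).
\end{equation}
If also $(x',y')=\Phi_k(u',v')$, then $\rk(x-x')=\rk(v-v')$ and $\rk(y-y')=\frac12\rk(u-u')$. Thus $\Phi_k\circ\Phi_{k+1}$ halves distances in the maximum metric. It follows that
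\[
(x_j,y_j)=(\Phi_0\circ\dots\circ\Phi_{2j-1})(1,1)\qquad(j\ge1)
\]
is a Cauchy sequence. Its limit $(x,y)$ is a pair of units. By~\eqref{eq:defect}, $\rk(x_jy_j-qy_jx_j)\le4^{-j}$, whence $xy=qyx$.

If $u$ and $v$ are monomial matrices over $K$ whose cycles all have length $\alpha$ and $\beta$, respectively, then the components of $\Phi_k(u,v)$ are monomial with cycle lengths $\beta$ and $2\alpha$. So $y_j$ is a monomial matrix in $\M_{4^j}(K)$ with all cycles of length $2^j$. Each cycle gives a block with a cyclic vector, on which $f(y_j)$ has nullity at most $\deg f$. Hence $\rk(f(y_j))\ge1-2^{-j}\deg f$, and $\rk(f(y))=1$.
\end{proof}

\begin{lem}\label{lem:central}
Let $\lambda\in K^\times$.
\begin{enumerate}
\item\label{it:c-comm} $\lambda$ is a commutator in $\GL(R)$.
\item\label{it:c-inv} $\lambda$ is a product of four involutions.
\item\label{it:c-loc} $\lambda$ is a product of two locally special elements.
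\item\label{it:c-simple} $\lambda$ is a product of two simply special elements if and only if it is a root of unity.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{it:c-comm} Apply Lemma~\ref{lem:weyl} with $q=\lambda$.

\ref{it:c-inv} Write $R=\M_2(S)$. By Lemma~\ref{lem:weyl} with $q=\lambda^2$, there is $x\in\GL(S)$ such that $\lambda x$ is conjugate to $\lambda^{-1}x$. In the factorization $\lambda=\diag(x,x^{-1})\diag(\lambda x^{-1},\lambda x)$, the second factor is therefore conjugate to $\diag(\lambda x^{-1},\lambda^{-1}x)$. By~\eqref{eq:two}, both factors are products of two involutions.

\ref{it:c-loc} Choose pairwise orthogonal idempotents $f_j$ of rank $2^{-j-1}$ for $j\ge0$, so that $\sum_jf_j=1$. Define $\alpha_j,\beta_j\in K^\times$ recursively by $\beta_0=1$ and
\[
\alpha_j\beta_j=\lambda\ \ (\text{all }j),\qquad\alpha_{j+1}=\alpha_j^{-2}\ \ (j\text{ even}),\qquad\beta_{j+1}=\beta_j^{-2}\ \ (j\text{ odd}).
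\]
Then $a=\sum_j\alpha_jf_j$ and $b=\sum_j\beta_jf_j$ satisfy $ab=\lambda$. For every $\gamma\in K^\times$, the element $\gamma f_j+\gamma^{-2}f_{j+1}$ is simply special in the corner of $f_j+f_{j+1}$, being an image of $\diag(\gamma,\gamma,\gamma^{-2})\in\SL_3(K)$. So $a$ is locally special with respect to $f_0+f_1,f_2+f_3,\dots$, and $b$ is locally special with respect to $f_0,f_1+f_2,f_3+f_4,\dots$.

\ref{it:c-simple} If $\lambda^k=1$, then $\lambda$ is the image of a scalar matrix in $\SL_k(K)$, and $\lambda=\lambda\cdot1$. Conversely, let $\lambda=\varphi(A)\psi(B)$ with $A\in\SL_n(K)$ and $B\in\SL_m(K)$. Then $\psi(B)=\varphi(\lambda A^{-1})$, so $\rank(f(B))/m=\rank(f(\lambda A^{-1}))/n$ for all $f\in K[X]$. Hence $B^{\oplus n}$ and $(\lambda A^{-1})^{\oplus m}$ have the same elementary divisors. Comparing determinants gives $\lambda^{mn}=1$.
\end{proof}

\section{Decomposition into special elements}\label{sec:special}

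We now convert unitriangular factorizations into products of two conjugacy classes.

\begin{lem}\label{lem:classes}
Let $A_1,\dots,A_n\in\GL_m(K)$ have pairwise coprime characteristic polynomials, and let $A=A_1\oplus\dots\oplus A_n$. Then $\G_n(R)\subseteq\Cl_R(A)\Cl_R(A^{-1})$.
\end{lem}

\begin{proof}
Let $g=LU$ in $R=\M_n(S)$, with $L$ lower and $U$ upper unitriangular. Choose a unital embedding $\varphi\colon\M_m(K)\to S$ and put $a=\diag(\varphi(A_1),\dots,\varphi(A_n))\in\Cl_R(A)$. By Lemma~\ref{lem:sylvester}, $La$ is conjugate to $a$, and $a^{-1}U$ is conjugate to $a^{-1}$. Finally, $g=(La)(a^{-1}U)$.
\end{proof}

\begin{lem}\label{lem:square}
For every $n$ there is a conjugacy class $C=C^{-1}$ of $\GL(R)$ with $\G_n(R)\subseteq C^2$ whose elements are simply special and are products of two involutions. If $K$ is finite, one can arrange that $K^\times C=C$.
\end{lem}

\begin{proof}
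Take $B_1,\dots,B_n$ from Lemma~\ref{lem:matrices}. Put $A_i=B_i\oplus B_i^{-1}$ if $K$ is infinite, and
\[
A_i=\bigoplus\nolimits_{\lambda\in K^\times}\left(\lambda B_i\oplus(\lambda B_i)^{-1}\right)
\]
if $K$ is finite. The characteristic polynomials of the $A_i$ are pairwise coprime; in the finite case this holds because all eigenvalues of $A_i$ have degree $i+2$ over $K$. The matrix $A=\bigoplus_iA_i$ has determinant $1$. By~\eqref{eq:two} it is a product of two involutions, and hence similar to its inverse. In the finite case it is also similar to $\mu A$ for every $\mu\in K^\times$. By Lemmas~\ref{lem:class} and~\ref{lem:classes}, $C=\Cl_R(A)$ has the desired properties.
\end{proof}

\begin{thm}\label{thm:decomposition}
Let $R$ be a non-discrete irreducible, continuous ring.
\begin{enumerate}
\item\label{it:d-simple} Every non-central element of $\GL(R)$ is a product of two simply special elements. A central element is such a product if and only if it is a root of unity. Every element is a product of three simply special elements.
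\item\label{it:d-loc} Every element of $\GL(R)$ is a product of two locally special elements, and some element of $\GL(R)$ is not locally special.
\end{enumerate}
\end{thm}

\begin{proof}
\ref{it:d-simple} The first assertion follows from Corollary~\ref{cor:gauss} and Lemma~\ref{lem:square}, and the second is Lemma~\ref{lem:central}\ref{it:c-simple}. For the third, it remains to consider $\lambda\in K^\times$. Take $u\in\Cl_R\smat1101$. Then $\lambda=u(u^{-1}\lambda)$, and $u^{-1}\lambda$ is non-central.

\ref{it:d-loc} The first assertion follows from~\ref{it:d-simple} and Lemma~\ref{lem:central}\ref{it:c-loc}. If $a$ is locally special, then $f(a)e=0$ for some non-zero idempotent $e$ and some non-zero $f\in K[X]$. So the element $y$ of Lemma~\ref{lem:weyl} is not locally special.
\end{proof}

\begin{thm}\label{thm:thompson}
Let $R$ be a non-discrete irreducible, continuous ring with center $K$. There is a conjugacy class $C$ of simply special elements with $\GL(R)=K^\times C^2$. Such a class $C$ with $\GL(R)=C^2$ exists if and only if $K$ is finite.
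\end{thm}

\begin{proof}
Let $C$ be given by Lemma~\ref{lem:square} for $n=512$. Then $\GL(R)=K^\times C^2$ by Corollary~\ref{cor:gauss}. If $K$ is finite, then $K^\times C=C$, so $\GL(R)=C^2$.

Conversely, suppose that $\GL(R)=C^2$, where $C$ is the class of a simply special element $c$. From $\lambda\in C^2$ we infer that $\lambda c^{-1}\in C$ for every $\lambda\in K^\times$. Hence $c$ is conjugate to $c^{-1}$ and to each $\lambda c$. The roots of the minimal polynomial of $c$ in an algebraic closure of $K$ thus form a finite, non-empty set of non-zero elements that is invariant under $K^\times$. So $K$ is finite.
\end{proof}

\begin{cor}\label{cor:commutator}
Every element of $\GL(R)$ is a commutator.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:gauss} and Lemma~\ref{lem:square}, a non-central unit lies in $CC^{-1}$ for some conjugacy class $C$. For central units, see Lemma~\ref{lem:central}\ref{it:c-comm}.
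\end{proof}

\section{Involution width}\label{sec:involutions}

The bound $4$ is now immediate, and the work in this section concerns the three small fields. These are exactly the fields in which every non-zero element satisfies $\lambda^4=1$. The next lemma is a block version of the fact that cyclic matrices of determinant $\pm1$ are products of three involutions~\cite{Bal,AVY}.

\begin{lem}\label{lem:three}
If $|K|\in\{2,3,5\}$, then every $2$-cyclic element $g\in\GL(R)$ is a product of three involutions.
\end{lem}

\begin{proof}
Let $S$ and $\delta$ be as in Lemma~\ref{lem:companion}. For every factorization $-\delta=ab$ in $\GL(S)$, that lemma gives coordinates in which
\[
g=\mat a01{-b}\mat1u01=\mat a01b\mat1u0{-1}.
\]
The last factor is an involution. So it suffices to choose $a$ and $b$ such that $h=\smat a01b$ is a product of two involutions.

Suppose that $-\delta$ is non-central in $S$. By Corollary~\ref{cor:gauss}, $-\delta\in\G_n(S)$ for some $n$. Let $B=B_1\oplus\dots\oplus B_n$, with the $B_i$ from Lemma~\ref{lem:matrices}. By Lemma~\ref{lem:classes}, we can take $a\in\Cl_S(B)$ and $b\in\Cl_S(B^{-1})$. The characteristic polynomials of $B$ and $B^{-1}$ are coprime. By Lemmas~\ref{lem:sylvester} and~\ref{lem:class}, $h$ is conjugate to $\diag(a,b)$ and hence to $\diag(a,a^{-1})$, so~\eqref{eq:two} applies.

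Suppose now that $-\delta=\mu\in K^\times$. If $\mu=\pm1$, take $a=1$ and $b=\mu$. Then $h$ is the involution $\smat101{-1}$ or its product with $\diag(1,-1)$. Otherwise $\mu^2=-1\ne1$. Write $S$ as a ring of $2\times2$ matrices and take $a=\diag(1,\mu^{-1})$ and $b=\diag(\mu,-1)$. As $1,\mu^{-1},\mu,-1$ are distinct, Lemma~\ref{lem:sylvester} shows that $h$ is conjugate to $\diag(1,\mu^{-1},\mu,-1)$. This is a product of two involutions by~\eqref{eq:two}.
\end{proof}

\begin{thm}\label{thm:involutions}
Let $R$ be a non-discrete irreducible, continuous ring with center $K$. The involution width of $\GL(R)$ is $3$ if $|K|\in\{2,3,5\}$, and it is $4$ otherwise.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:gauss}, Lemma~\ref{lem:square} and Lemma~\ref{lem:central}\ref{it:c-inv}, the width is at most $4$. A product of two involutions is conjugate to its inverse. With $B_1$ as in Lemma~\ref{lem:matrices}, no element of $\Cl_R(B_1)$ has this property, so the width is at least $3$.

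If $|K|\notin\{2,3,5\}$, choose $\lambda\in K^\times$ with $\lambda^4\ne1$. We use an observation of Halmos and Kakutani~\cite{HK}. If $\lambda=\tau_1\tau_2\tau_3$ for involutions $\tau_i$, then $\lambda\tau_3=\tau_1\tau_2$ is conjugate to its inverse $\lambda^{-1}\tau_3$. Squaring gives $\lambda^2=\lambda^{-2}$, a contradiction. Hence the width is $4$.

Let $|K|\in\{2,3,5\}$. By Proposition~\ref{prop:structure}, every unit is the direct sum of a $2$-cyclic element and a scalar $\lambda$, where one summand may be absent. The first summand is a product of three involutions in its corner by Lemma~\ref{lem:three}. So is the second: either $\lambda=\pm1$, or $\lambda^{-1}=-\lambda$ and $\lambda=\diag(1,-1)\diag(\lambda,\lambda^{-1})$. Adding the two factorizations term by term, we see that the width is $3$.
\end{proof}

\section{Steinhaus property}\label{sec:steinhaus}

In~\cite[Lemma~11.5]{BS} it is shown that the $192$nd power of a symmetric, countably syndetic set contains a subgroup $\Gamma_R(e)$ with $e\ne0$. We replace $192$ by $4$. The proof applies the pigeonhole principle to the branches of a binary tree, a device familiar from~\cite{KR}.

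\begin{lem}\label{lem:four}
Let $W\subseteq\GL(R)$ be symmetric and countably syndetic. Then $\Gamma_R(e)\subseteq W^4$ for some non-zero idempotent $e$.
\end{lem}

\begin{proof}
Let $T$ be the set of finite binary strings, and choose pairwise orthogonal non-zero idempotents $(e_t)_{t\in T}$. Suppose that for every $t\in T$ there is $g_t\in\Gamma_R(e_t)\setminus W^4$. Corollary~\ref{cor:commutator}, applied to $e_tRe_t$, provides $a_t,b_t\in\Gamma_R(e_t)$ with $g_t=a_t^{-1}b_ta_tb_t^{-1}$.

By Remark~\ref{rem:cited}\ref{it:product}, we may regard $\prod_{t\in T}\Gamma_R(e_t)$ as a subgroup of $\GL(R)$. For $\alpha\in\{0,1\}^{\N}$, let $x_\alpha$ be the element of this subgroup whose coordinate at $t$ is $a_t$ if $\alpha$ begins with $t0$, is $b_t$ if $\alpha$ begins with $t1$, and is $1$ otherwise. Suppose that $\alpha$ begins with $t0$ and $\beta$ begins with $t1$. At every $s\ne t$, the coordinates of $x_\alpha$ and $x_\beta$ agree or one of them is $1$. Consequently,
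\begin{equation}\label{eq:branch}
x_\alpha^{-1}x_\beta\,x_\alpha x_\beta^{-1}=g_t .
\end{equation}

Choose a countable set $D$ with $\GL(R)=DW$. By symmetry, also $\GL(R)=WD^{-1}$. So the countably many sets $cW\cap Wd^{-1}$ with $c,d\in D$ cover $\GL(R)$, and one of them contains $x_\alpha$ and $x_\beta$ for two distinct sequences $\alpha,\beta$. Exchanging these if necessary, we may assume that~\eqref{eq:branch} holds for some $t$. But $x_\alpha^{-1}x_\beta\in W^2$ and $x_\alpha x_\beta^{-1}\in W^2$. Thus $g_t\in W^4$, a contradiction.
\end{proof}

\begin{thm}\label{thm:steinhaus}
For every irreducible, continuous ring $R$, the topological group $\GL(R)$ is $6$-Steinhaus.
\end{thm}

\begin{proof}
Let $W$ be symmetric and countably syndetic. If $R$ is discrete, it is enough to note that $1\in W^6$. Otherwise we use~\cite[Lemma~11.6]{BS}, which states that $W^{\ell+2}$ is an identity neighborhood whenever $\Gamma_R(e)\subseteq W^\ell$ for some idempotent $e\ne0$. By Lemma~\ref{lem:four}, it applies with $\ell=4$.
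\end{proof}

We close with the lower bound. It applies, for instance, to $\M_\infty(K)$ for every countable field $K$.

\begin{prop}\label{prop:lower}
Let $R$ be a separable, non-discrete irreducible, continuous ring. There is a symmetric, countably syndetic set $W\subseteq\GL(R)$ with $1\in W$ such that $W^3$ is not an identity neighborhood.
\end{prop}

\begin{proof}
Take $y$ from Lemma~\ref{lem:weyl}, so that $\rk(y^s-1)=1$ for every integer $s\ne0$. Let $H$ be a countable dense subgroup of $\GL(R)$ containing $y$. The double cosets of $H$ are countable. Hence $\GL(R)$ is a countable union of sets that meet each double coset at most once. Intersecting these with small balls, we obtain a cover $(A_m)_{m\in\N}$ by sets of the same kind, and elements $h_m\in H$ such that $A_m$ lies within distance $\frac1{10}$ of $h_m$. Put
\[
W_m=y^{2m+1}h_m^{-1}A_m,\qquad W=\{1\}\cup\bigcup\nolimits_{m\in\N}\left(W_m\cup W_m^{-1}\right).
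\]
Then $W$ is symmetric and $\GL(R)=HW$. Each $W_m$ meets every double coset at most once, and $W_m^{\pm1}$ lies within distance $\frac1{10}$ of $y^{\pm(2m+1)}$.

Let $h\in H\cap W^3$ with $\rk(h-1)<\frac12$. Write $h$ as a product of $k\le3$ elements of the sets $W_m^{\pm1}$. By bi-invariance of the metric, $h$ lies within distance $\frac3{10}$ of $y^s$, where $s$ is the sum of the corresponding $k$ odd exponents. Then $\rk(y^s-1)<1$, so $s=0$. Thus either $k=0$, or $k=2$ and $h\in\{v^{-1}w,vw^{-1}\}$ for some $m$ and $v,w\in W_m$. In the latter case $v$ and $w$ lie in the same double coset, so $v=w$. Either way, $h=1$. Since $H$ is dense in the non-discrete group $\GL(R)$, the set $W^3$ is not an identity neighborhood.
\end{proof}

\end{document}
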